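\documentclass[3p,10pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\vp}{v_{\fp}}
\newcommand{\Norm}[1]{\|#1\|}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}


\begin{document}

\begin{frontmatter}

\title{Distribution of Artin-Schreier Extensions via Riemann-Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lagemann's theorem on the conductors of elementary abelian $p$-extensions of a global function field of characteristic~$p$, including the leading constants. One application of the Riemann-Roch theorem replaces global class field theory, Selmer groups and logarithmic differentials.
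\end{abstract}

\end{frontmatter}

\section{Main results}

Throughout, $F$ is a global function field of characteristic~$p$ with full constant field $\FF_q$ and zeta function $\zeta_F$, and $G=C_p^r$ is elementary abelian of rank $r\geq 1$. Extensions of $F$ are taken inside one algebraic closure. We write $\ff(E/F)$ for the conductor of an abelian extension and $\Norm{\fm}=q^{\deg\fm}$ for the norm of a divisor. The Artin-Schreier extensions with group $G$ are counted by
$$ C(F,G;X)=|\{E/F : \Gal(E/F)\simeq G,\ \Norm{\ff(E/F)}\leq X\}|, $$
and the associated Dirichlet series is
$$ \Phi(F,G;s)=\sum_{\Gal(E/F)\simeq G}\Norm{\ff(E/F)}^{-s}. $$
Our purpose is to give a simpler proof of the following theorem of Lagemann \cite[Theorem~1.1]{Lag12}.

\begin{theorem}\label{thm:series} Put
$$ \alpha=\alpha_r=\frac{1+(p-1)r}{p},\qquad
\beta=\begin{cases} p-1 & r=1,\\ 1 & r>1,\end{cases}\qquad
\Lambda_r(s)=\prod_{l=2}^p\zeta_F\big(ls-(l-1)r\big). $$
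The abscissa of convergence of $\Phi(F,G;s)$ is $\alpha$. The series continues meromorphically to the half-plane $\Re(s)>\alpha-1/(2p)$, on which $\Phi(F,G;s)\Lambda_r(s)^{-1}$ is holomorphic. It has a pole of order $\beta$ at every point of $\alpha+(2\pi i/\log q)\,\ZZ$, and no pole of larger order on the line $\Re(s)=\alpha$.
\end{theorem}

Extracting coefficients gives the growth of the counting function.

\begin{theorem}\label{thm:count} There are constants $\gamma_m>0$, given by formula~\eqref{eq:gamma} and depending only on $F$, $G$ and the class of $m$ modulo $p$, such that
$$ C(F,G;X)=(\gamma_m+o(1))\,X^{\alpha}\log(X)^{\beta-1}\qquad\text{for } X=q^m,\ m\to\infty. $$
\end{theorem}

This contains \cite[Theorem~1.2]{Lag12}, where the formula is stated along one arithmetic progression of exponents~$m$. We also recover the two constants evaluated in that paper. Let $\rho$ be the residue of $\zeta_F$ at $1$.

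\begin{addendum}\label{add:p2} If $p=2$ and $m$ is even, then
$$ \gamma_m=\frac{|G|}{|\Aut(G)|}\,\frac{\log q}{1-q^{-(r+1)}}\,\frac{\rho}{\zeta_F(r+1)}. $$
\end{addendum}

\begin{addendum}\label{add:r1} If $p$ is odd and $r=1$, then for every $m$
$$ \gamma_m=\frac{|G|}{|\Aut(G)|}\,\frac{\log q}{1-q^{-1}}\,\frac{\rho^{p-1}}{p!\,(p-2)!}\,
\prod_{\fp}\big(1+(p-1)\Norm{\fp}^{-1}\big)\big(1-\Norm{\fp}^{-1}\big)^{p-1}. $$
\end{addendum}

The second section compares our argument with earlier ones, and the third states the three textbook facts that it uses. In the fourth section we count the extensions whose conductor divides a given module; this is the only arithmetic step. Theorem~\ref{thm:series} is proved in the fifth section, and Theorem~\ref{thm:count} and its addenda in the sixth.

\section{Consequences and comparison with known results}

The discriminant of a $G$-extension divides $\ff^{\,p^r-1}$, with equality for $r=1$. As Lagemann observed, Theorem~\ref{thm:count} therefore gives the distribution of discriminants for $C_p$ and a lower bound in higher rank. Potthast \cite{Pot} has since found the exact asymptotics in every rank. For abelian groups of order prime to $p$, the corresponding result is due to Wright \cite{Wri}.

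The difficulty in Theorem~\ref{thm:series} is that local Artin-Schreier extensions need not glue to global ones when $F$ has positive genus. In genus zero there is no obstruction, and one can count by partial fractions \cite{Pot} or by local unit groups \cite{Gun1}. The proofs known to us for arbitrary $F$ treat the obstruction by global class field theory. Lagemann \cite{Lag12} computes the $p$-rank of a ray class group from local unit groups and a Selmer ray group. He bounds the latter by embedding it in the regular differentials, and then carries it through a M\"obius inversion with several cases. His sequel \cite{Lag15} on abelian $p$-groups relies on the same Selmer bound. He \cite{He} counts by conductor for all finite abelian groups, with local conditions, using harmonic analysis on the id\`eles. For other invariants, Potthast \cite{Pot} uses Wright's sum of twisted Euler products, and Gundlach \cite{Gun2} combines Selmer groups with a sum over the characters of an Ext group. These later papers prove more general or different statements, which we do not address.

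We work in the additive group $F/\wp F$, where $\wp z=z^p-z$. Here the obstruction is the classical one to prescribing the principal parts of a function, and it vanishes in large degree by Riemann-Roch. Thus Lemma~\ref{lem:order} does the work of the whole of \cite[Section~4]{Lag12}. Grouping the remaining modules by finitely many small divisors then makes the case analysis of \cite[Section~5]{Lag12} unnecessary. No class group, unit group or character sum occurs.

Several ingredients are borrowed. The polynomial $e(X)$, the Euler products $\Phi_k$ and the factorisation $\Phi_r=\Psi_r\Lambda_r$ below come from \cite{Lag12}, and the variables $u_l$ from \cite{Lag15}. We prove what we need about them. Lowering each conductor exponent by one gives the Artin-Schreier conductor studied in \cite{Gun1,Gun2}. Finally, Kerz and Saito \cite{KS} describe characters of bounded ramification by a two-term complex, in which $\wp$ maps sections with poles bounded by about $D/p$ to sections with poles bounded by $D$. Lemma~\ref{lem:order} may be read as an elementary computation of the Euler characteristic of such a complex on a curve.

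\section{Notations and preliminaries}

Let $g$ be the genus of $F$. A module is an effective divisor, written multiplicatively. The letters $\fm,\fn$ denote modules, and $\fp$ denotes a prime with valuation $\vp$. We associate to a module $\fn$ the two modules and the integer
$$ \fn^{\flat}=\prod_{\fp\mid\fn}\fp^{\vp(\fn)-1},\qquad
\fn'=\prod_{\fp\mid\fn}\fp^{\lfloor \vp(\fn)/p\rfloor},\qquad
w(\fn)=\frac{\Norm{\fn}}{\Norm{\fn'}}. $$

\paragraph{Riemann-Roch} Let
$$ T(\fn)=\bigoplus_{\fp}\,F\big/\{f\in F:\vp(f)\geq-\vp(\fn)\} $$
be the group of principal parts, and let $L(\fn)$ and $H(\fn)$ be the kernel and the cokernel of the diagonal map $F\to T(\fn)$. Both are finite, and\footnote{See Theorems 1.5.4, 1.5.15 and 1.5.17 in \cite{Sti}. The group $T(\fn)$ is the adele space modulo the adeles with poles bounded by $\fn$.}
\begin{equation}\label{eq:RR}
\frac{|L(\fn)|}{|H(\fn)|}=q^{1-g}\Norm{\fn},\qquad\qquad H(\fn)=0\quad\text{if }\deg\fn>2g-2.
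\end{equation}

\paragraph{Artin-Schreier theory} The map $U\mapsto E_U=F(\wp^{-1}U)$ is a bijection from the $r$-dimensional $\FF_p$-subspaces of $F/\wp F$ to the $G$-extensions of $F$. The conductor of $E_U$ is the least common multiple of the conductors of the fields $F(\wp^{-1}f)$ with $[f]\in U$. Let $n\geq0$ be minimal such that $\vp(f-\wp z)\geq-n$ for some $z\in F$. Then the conductor exponent of $F(\wp^{-1}f)$ at $\fp$ is $0$ if $n=0$, and $n+1$ otherwise.\footnote{See Theorem VI.8.3 in \cite{Lang} for the bijection. The exponent follows from Lemma 3.7.7 and Proposition 3.7.8 in \cite{Sti} and the conductor-discriminant formula in \cite[Chapter~VI]{Ser}.} In terms of the subspaces
$$ V(\fn)=\{[f]\in F/\wp F:\text{ for each $\fp$ there is $z\in F$ with }\vp(f-\wp z)\geq-\vp(\fn)\}, $$
this says that
\begin{equation}\label{eq:AS}
\ff(E_U/F)\mid\fm\quad\Longleftrightarrow\quad U\subseteq V(\fm^{\flat}).
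\end{equation}

\paragraph{The zeta function} The expressions $\zeta_F(s)=\sum_{\fm}\Norm{\fm}^{-s}=\prod_{\fp}(1-\Norm{\fp}^{-s})^{-1}$ converge absolutely for $\Re(s)>1$ and define a rational function of $q^{-s}$. Its poles in $\Re(s)>0$ are simple and are the points of $1+(2\pi i/\log q)\,\ZZ$. By Weil's theorem, it has no zeros in $\Re(s)>1/2$.\footnote{See Theorems 5.9 and 5.10 in \cite{Ros}. As in \cite{Lag12}, Weil's theorem is used in order to divide by $\Lambda_r$.}

\section{Artin-Schreier extensions with given module}

By \eqref{eq:AS}, the number of extensions with conductor dividing $\fm$ is determined by the order of $V(\fm^\flat)$.

\begin{lemma}\label{lem:order} The space $V(\fn)$ is finite for every module $\fn$. If $\deg\fn>2g-2$, then $|V(\fn)|=p\,w(\fn)$.
\end{lemma}

\begin{proof} Since $V(\fn)$ grows with $\fn$, it suffices to treat the case $\deg\fn>2g-2$. If $z\in F$ has a pole at $\fp$, then $\vp(\wp z)=p\,\vp(z)$, and otherwise $\wp z$ has no pole at $\fp$. Hence
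$$ \vp(\wp z)\geq-\vp(\fn)\quad\Longleftrightarrow\quad\vp(z)\geq-\vp(\fn'). $$
So $\wp$ induces an injection $T(\fn')\to T(\fn)$, and $L(\fn)\cap\wp F=\wp L(\fn')$.

By definition, $[f]$ lies in $V(\fn)$ if and only if the image of $f$ in $T(\fn)$ equals $\wp z$ for some $z\in T(\fn')$. This $z$ is unique, and replacing $f$ by $f+\wp h$ with $h\in F$ adds the image of $h$ to it. Thus $[f]\mapsto z$ defines a homomorphism $V(\fn)\to H(\fn')$. It is surjective, because $H(\fn)=0$ means that every $\wp z\in T(\fn)$ is the image of a function. A class $[f]$ lies in its kernel if and only if $z$ is the image of some $h\in F$, that is, if and only if $f-\wp h\in L(\fn)$ for some $h\in F$. We obtain the exact sequence
$$ 0\longrightarrow\FF_p\longrightarrow L(\fn')\stackrel{\wp}{\longrightarrow}L(\fn)\longrightarrow V(\fn)\longrightarrow H(\fn')\longrightarrow0. $$
Applying \eqref{eq:RR} to $\fn$ and to $\fn'$ gives
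$$ |V(\fn)|=p\,|L(\fn)|\,\frac{|H(\fn')|}{|L(\fn')|}=p\,\frac{\Norm{\fn}}{\Norm{\fn'}}. \qedhere $$
\end{proof}

Counting ordered bases shows that an $\FF_p$-space with $pX$ elements has exactly
$$ e(X)=\prod_{j=0}^{r-1}\frac{pX-p^j}{p^r-p^j}=\sum_{k=0}^re_kX^k $$
subspaces of dimension $r$. The leading coefficient of this polynomial is $e_r=|G|/|\Aut(G)|$.

\begin{cor}\label{cor:module} The number of $G$-extensions with conductor dividing $\fm$ is $e(w(\fm^\flat))+\delta(\fm^\flat)$, where $\delta$ is a function on modules that vanishes in degree greater than $2g-2$.
\end{cor}

\begin{proof} Put $\delta(\fn)=e(|V(\fn)|/p)-e(w(\fn))$, and use \eqref{eq:AS} and Lemma~\ref{lem:order}.
\end{proof}

\section{Dirichlet series of Artin-Schreier extensions}

Write $\Phi(s)=\Phi(F,G;s)$, and define
$$ \Phi_k(s)=\zeta_F(s)^{-1}\sum_{\fm}w(\fm^\flat)^k\,\Norm{\fm}^{-s}\qquad(k\geq0). $$
In particular, $\Phi_0=1$. Since $w(\fm^\flat)\leq\Norm{\fm}$ and $\delta$ is bounded, the series below converge absolutely for large $\Re(s)$. We prove identities in that range and extend them by analytic continuation.

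\begin{lemma}\label{lem:decomp} The difference $\Phi(s)-\sum_{k=0}^re_k\Phi_k(s)$ continues holomorphically to $\Re(s)>1/2$.
\end{lemma}

\begin{proof} The coefficient of $\fm$ in $\zeta_F(s)\Phi(s)$ is the number of $G$-extensions with conductor dividing $\fm$. By Corollary~\ref{cor:module}, the difference is therefore the finite sum
$$ \sum_{\deg\fn\leq2g-2}\delta(\fn)\;\zeta_F(s)^{-1}\sum_{\fm^\flat=\fn}\Norm{\fm}^{-s}. $$
The condition $\fm^\flat=\fn$ means that $\vp(\fm)=\vp(\fn)+1$ for $\fp\mid\fn$, and that $\vp(\fm)\in\{0,1\}$ for all other $\fp$. Hence
$$ \zeta_F(s)^{-1}\sum_{\fm^\flat=\fn}\Norm{\fm}^{-s}
=\Norm{\fn}^{-s}\prod_{\fp\mid\fn}\big(\Norm{\fp}^{-s}-\Norm{\fp}^{-2s}\big)\prod_{\fp\nmid\fn}\big(1-\Norm{\fp}^{-2s}\big), $$
which is holomorphic for $\Re(s)>1/2$.
\end{proof}

All the analytic information that we need is contained in the identity
\begin{equation}\label{eq:lambda}
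\lambda_l(s):=ls-(l-1)r=1+\frac{(p-l)(r-1)}{p}+l(s-\alpha_r)\qquad(1\leq l\leq p).
\end{equation}
Its middle term is nonnegative, so
\begin{equation}\label{eq:bounds}
\Re\lambda_l(s)>1\quad\text{if }\Re(s)>\alpha_r,\qquad\qquad
\Re\lambda_l(s)>1-\frac{l}{2p}\quad\text{if }\Re(s)>\alpha_r-\frac1{2p}.
\end{equation}

\begin{lemma}\label{lem:euler} For every $r\geq1$ we have $\Phi_r=\Psi_r\Lambda_r$, where
$$ \Psi_r(s)=\prod_{\fp}\,(1+u_1+\dots+u_{p-1})(1-u_1)\cdots(1-u_{p-1}),\qquad u_l=\Norm{\fp}^{-\lambda_l(s)}. $$
The function $\Psi_r$ is holomorphic for $\Re(s)>\alpha_r-1/(2p)$, and $\Psi_r(\alpha_r)>0$. In particular, $\Phi_r$ is holomorphic for $\Re(s)>\alpha_r$.
\end{lemma}

\begin{proof} The summand $w(\fm^\flat)^r\Norm{\fm}^{-s}$ is multiplicative in $\fm$. For $\fm=\fp^{jp+l}$ with $j\geq0$ and $1\leq l\leq p$, we have $w(\fm^\flat)=\Norm{\fp}^{j(p-1)+l-1}$, so the summand is $u_p^ju_l$. As $u_1=\Norm{\fp}^{-s}$, the Euler factor of $\Phi_r$ at $\fp$ is
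$$ (1-u_1)\Big(1+\frac{u_1+\dots+u_p}{1-u_p}\Big)=\frac{(1-u_1)(1+u_1+\dots+u_{p-1})}{1-u_p}. $$
The Euler factor of $\Lambda_r$ is $\prod_{l=2}^p(1-u_l)^{-1}$, and the factorisation follows.

Each factor of $\Psi_r$ is the same polynomial in $u_1,\dots,u_{p-1}$, with constant term $1$ and no linear terms. For $\Re(s)>\alpha_r-1/(2p)$ and $l\leq p-1$, we have $|u_l|<\Norm{\fp}^{-1/2-1/(2p)}$ by \eqref{eq:bounds}. So the factor is $1+O(\Norm{\fp}^{-1-1/p})$, and the product converges absolutely and uniformly on this half-plane. At $s=\alpha_r$ all $u_l$ lie in $(0,1)$, so all factors are positive. The last assertion follows from the first bound in \eqref{eq:bounds}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:series}}] We have $1/2\leq\alpha-1/2$, and $\alpha_k\leq\alpha-1/2$ for $k<r$. Lemma~\ref{lem:decomp}, together with Lemma~\ref{lem:euler} for each rank $1\leq k\leq r$, therefore gives
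\begin{equation}\label{eq:main}
\Phi=e_r\Psi_r\Lambda_r+\Theta,\qquad\text{with $\Theta$ holomorphic for }\Re(s)>\alpha-1/2.
\end{equation}
This continues $\Phi$ meromorphically to $\Re(s)>\alpha-1/(2p)$, without poles in $\Re(s)>\alpha$. On the larger half-plane, $\Re\lambda_l(s)>1/2$ for all $l\leq p$ by \eqref{eq:bounds}. So $\Lambda_r$ has no zeros there by Weil's theorem, and $\Phi\Lambda_r^{-1}=e_r\Psi_r+\Theta\Lambda_r^{-1}$ is holomorphic.

Let $K=\{2,\dots,p\}$ if $r=1$, and $K=\{p\}$ otherwise, so that $|K|=\beta$. On the line $\Re(s)=\alpha$, identity~\eqref{eq:lambda} shows that $\Re\lambda_l(s)=1$ for $l\in K$, while $\Re\lambda_l(s)>1$ for the other $l\geq 2$. Hence only the $\beta$ factors $\zeta_F(\lambda_l(s))$ of $\Lambda_r$ with $l\in K$ can have a pole on this line, and their poles are simple. At $s=\alpha$ each of them has a pole, whereas $e_r\Psi_r$ and the other factors of $\Lambda_r$ are positive. So the pole of $\Phi$ at $\alpha$ has order $\beta$, and no pole on the line has larger order.

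Finally, $\Phi$ is a power series in $t=q^{-s}$. This gives the periodicity. Moreover, its continuation is holomorphic for $|t|<q^{-\alpha}$ and has a pole at $t=q^{-\alpha}$, so the abscissa of convergence is $\alpha$.
\end{proof}

\section{Distribution of conductors of Artin-Schreier extensions}

Put $t=q^{-s}$ and $R=q^{-\alpha}$. For $|\xi|=1$, choose $s_\xi$ with $q^{-s_\xi}=R\xi$, taking $s_1=\alpha$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:count}}] By Theorem~\ref{thm:series}, the function
$$ \sum_{m\geq0}C(F,G;q^m)\,t^m=\frac{\Phi(s)}{1-t} $$
is holomorphic for $|t|<R$ and meromorphic on a larger disc, with poles of order at most $\beta$ on $|t|=R$. After subtracting the principal parts at these finitely many poles, we are left with a function whose coefficients are $o(R^{-m})$. The coefficient of $t^m$ in $(1-t/(R\xi))^{-b}$ is $\binom{m+b-1}{b-1}(R\xi)^{-m}$. Hence
$$ C(F,G;q^m)=\Big(\sum_{\xi}A_\xi\,\xi^{-m}+o(1)\Big)\frac{m^{\beta-1}R^{-m}}{(\beta-1)!},\qquad
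A_\xi=\lim_{t\to R\xi}\Big(1-\frac{t}{R\xi}\Big)^{\beta}\frac{\Phi(s)}{1-t}. $$
For $l\in K$ we have $\lambda_l(s)=1+l(s-\alpha)$. So $\zeta_F(\lambda_l(s))$ has a pole at $t=R\xi$ exactly when $\xi^l=1$, and it is then asymptotic to $(\rho\log q)/\big(l\,(1-t/(R\xi))\big)$. Computing $A_\xi$ from \eqref{eq:main} and substituting $m=\log X/\log q$, we obtain the asserted formula with
\begin{equation}\label{eq:gamma}
\gamma_m=\frac{e_r\,\rho^{\beta}\log q}{(\beta-1)!\,\prod_{l\in K}l}\;\sum_{\xi}\frac{\xi^{-m}\,\Psi_r(s_\xi)}{1-R\xi}\prod_{\substack{2\leq l\leq p\\ l\notin K}}\zeta_F(\lambda_l(s_\xi)),
\end{equation}
where $\xi$ runs over the common solutions of $\xi^l=1$ for $l\in K$.

Since $p\in K$, the number $\gamma_m$ depends only on $m$ modulo $p$, and it is real as a limit of real numbers. Its mean over a period is the term $\xi=1$ of \eqref{eq:gamma}, which is positive. So some $\gamma_m$ is positive. As $C(F,G;X)$ is nondecreasing in $X$, we have $\gamma_{m+1}\geq R\gamma_m$, and hence all $\gamma_m$ are positive.
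\end{proof}

\begin{proof}[\textbf{Proof of Addendum~\ref{add:p2}}] For $p=2$ we have $K=\{2\}$ and $\xi=\pm1$. Lemma~\ref{lem:euler} gives $\Psi_r(s)=\zeta_F(2s)^{-1}$, so $\Psi_r(s_\xi)=\zeta_F(r+1)^{-1}$. For even $m$, the sum in \eqref{eq:gamma} is therefore $2\,\zeta_F(r+1)^{-1}/(1-R^2)$, and $R^2=q^{-(r+1)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Addendum~\ref{add:r1}}] Here $K=\{2,\dots,p\}$ contains $2$ and $3$, so only $\xi=1$ occurs in \eqref{eq:gamma}. We have $\alpha=1$ and $\prod_{l\in K}l=p!$. At $s=1$ every $u_l$ equals $\Norm{\fp}^{-1}$, so $\Psi_1(1)$ is the stated Euler product.
\end{proof}

\end{document}
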